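\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\TGRE{\mathcal{TGRE}}
\def\Do{\Omega\times\R^d}
\def\tn{\widetilde\nabla}
\def\d{\partial}
\def\eps{\varepsilon}
\def\bG{\mathbf G}
\def\bK{\mathbf K}
\def\bM{\mathbf M}
\def\supp{\operatorname{supp}}
\newcommand{\dd}{{\,\rm d}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The fuzzy Landau equation with singular kernels]{A variational approach to the fuzzy Landau equation with singular kernels: finite energy and the Coulomb case}
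\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the GENERIC variational characterisation of the fuzzy Landau equation for the kernels $|v-v_*|^{2+\gamma}$, $-\min(d+1,4)<\gamma\le2$, along curves with bounded second moments and finite initial entropy. No $L^p$ bound is assumed, and the three-dimensional Coulomb potential is included. As a consequence, every $\cH$-solution of the spatially homogeneous Landau--Coulomb equation satisfies the entropy identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \textit{fuzzy Landau equation} of Duong and He \cite{DH25a},
\begin{equation}\label{FL}
\d_tf+v\cdot\nabla_xf=\nabla_v\cdot\int_{\Do}\kappa(x-x_*)A(v-v_*)\Pi_{(v-v_*)^\perp}\big(f_*\nabla_vf-f\nabla_{v_*}f_*\big)\dd x_*\dd v_*,
\end{equation}
posed on $[0,T]\times\Do$ with $\Omega=\T^d$ or $\R^d$ and $d\ge2$. Here $f_t(x,v)$ is a probability density, $f_*=f(x_*,v_*)$, and $\Pi_{z^\perp}$ is the orthogonal projection onto $z^\perp$. The weight $\kappa$ couples particles at different positions. The interaction kernel is
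\begin{equation}\label{range}
A(z)=|z|^{2+\gamma},\qquad -\min(d+1,4)<\gamma\le2 .
\end{equation}
For $d=3$ this range contains the Coulomb potential $\gamma=-3$. If $\Omega=\T^d$, $\kappa=1$ and $f$ does not depend on $x$, then \eqref{FL} is the spatially homogeneous Landau equation.

We show that solutions of \eqref{FL} are the zeros of an entropy--dissipation functional, within the class of curves with bounded second moments. Section~\ref{sub:generic} describes this functional, Section~\ref{sub:related} reviews what is known, and Section~\ref{sub:main} states the results.

\subsection{GENERIC structure}\label{sub:generic}

A GENERIC system \cite{GO97} is the sum of a Hamiltonian flow, which preserves the entropy, and a gradient flow of the entropy, which preserves the energy. Duong, Peletier and Zimmer \cite{DPZ13} proposed to characterise its solutions by a functional of De Giorgi type. For \eqref{FL}, this takes the following form \cite{DH25a}.

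Write $z=v-v_*$, $\Pi=\Pi_{z^\perp}$ and $\dd\eta=\dd x\dd v\dd x_*\dd v_*$. The Landau gradient is
\[
\tn\varphi=\sqrt{A}\,\Pi\big(\nabla_v\varphi-\nabla_{v_*}\varphi_*\big),
\]
and $\tn\cdot$ denotes minus its adjoint. One considers solutions of the \textit{transport grazing rate equation}
\begin{equation}\label{TGRE}
\d_tf+v\cdot\nabla_xf+\tfrac12\tn\cdot U=0 .
\end{equation}
The entropy, the entropy dissipation and the action are
\[
\cH(f)=\int f\log f,\quad
\cD(f)=\frac12\int\kappa ff_*|\tn\log f|^2\dd\eta,\quad
\cA(f,U)=\frac12\int\frac{|U|^2}{\kappa ff_*}\dd\eta,
\]
and the functional is
\[
\cJ_T(f,U)=\cH(f_T)-\cH(f_0)+\frac12\int_0^T\big(\cD(f_t)+\cA(f_t,U_t)\big)\dd t .
\]
Formally $\frac{\dd}{\dd t}\cH(f_t)=\frac12\int\tn\log f\cdot U\dd\eta$. This chain rule makes $\cJ_T$ a square, which vanishes exactly when \eqref{TGRE} reduces to \eqref{FL}. The difficulty is to justify the chain rule for rough curves.

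\subsection{Related work}\label{sub:related}

The method goes back to Erbar \cite{Erb} for the homogeneous Boltzmann equation, and to Erbar and He \cite{EH25} for its fuzzy version. For Landau equations, the closest results are the following.
\begin{itemize}
\item Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW24} treat the homogeneous equation for $d=3$ and $\gamma\in(-3,0]$. They assume a weighted $L^\infty_tL^p_v$ bound along the curve, with $p>3/(3-|\gamma|)$.
\item Duong and He \cite[Theorem 1.1]{DH25a} treat \eqref{FL} for $\gamma\in(-\min(d,4),1]$ and $\kappa$ bounded above and below. They assume bounded velocity moments of order $2+|\gamma|$. They also assume an $L^\infty_tL^p_vL^1_x$ bound with $p>d/(d-|\gamma|)$ if $\gamma\neq0$ (with a weight if $\gamma<0$), and a uniform entropy bound if $\gamma=0$.
\item In \cite{DH26}, the same authors observe that the Landau gradient, written as a cross product, commutes with Gaussian mollification. This removes the $L^p$ bounds for the regularised kernels $A\sim|z|^2\br z^\gamma$, and allows decaying $\kappa$. They point out that their argument does not apply to the power laws $|z|^{2+\gamma}$.
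\end{itemize}
None of these results covers the Coulomb potential.

The notion of $\cH$-solution is due to Villani \cite{Vil98}. For \eqref{FL} with $\gamma\in(-\min(d,4),1]$, such solutions are constructed in \cite{DH25b}, together with an entropy \emph{inequality}. Smooth solutions are studied in \cite{GS25} for the homogeneous equation and in \cite{GGPTZ} for the fuzzy one. Uniqueness for the homogeneous Landau--Coulomb equation is open for rough data (see the discussion in \cite{GGN26}), so properties of smooth solutions do not automatically pass to all $\cH$-solutions.

\subsection{Variational characterisation}\label{sub:main}

The class $\TGRE_T$ of solutions of \eqref{TGRE} is defined in Section~\ref{sub:tgre}. The spatial kernel may be bounded below, or may decay at most exponentially.

\begin{theorem}\label{thm:main}
Let $A$ and $\kappa$ satisfy Assumption~\ref{ass:kernel}. Let $(f,U)\in\TGRE_T$ satisfy $\cH(f_0)<+\infty$ and
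\begin{equation}\label{mom}
\sup_{t\in[0,T]}\int_{\Do}\big(\br x^2+\br v^2\big)f_t\dd x\dd v<+\infty .
\end{equation}
If both $\gamma>0$ and $\inf\kappa=0$, assume also that
\begin{equation}\label{mom-hard}
\int_0^T\int_{\Do}\br v^{2+\gamma}f_t\dd x\dd v\dd t<+\infty .
\end{equation}
Then $\cJ_T(f,U)\ge0$. Equality holds if and only if $f$ is an $\cH$-solution of \eqref{FL} and $U=-\kappa ff_*\tn\log f$ almost everywhere.
\end{theorem}

For the kernels of \cite{DH25a}, condition \eqref{mom-hard} is not needed, and the remaining hypotheses are already part of the definition of an $\cH$-solution. Thus Theorem~\ref{thm:main} removes the $L^p$ bounds, the higher moments and the uniform entropy bound from \cite[Theorem 1.1]{DH25a}. It also enlarges the class of spatial kernels and the range of $\gamma$, which for $d=3$ grows from $(-3,1]$ to $(-4,2]$.

\begin{corollary}\label{cor:main}
Let $A$ and $\kappa$ satisfy Assumption~\ref{ass:kernel}.
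\begin{enumerate}
\item Let $f$ be an $\cH$-solution of \eqref{FL}, satisfying \eqref{mom-hard} if $\gamma>0$ and $\inf\kappa=0$. Then $f\in C([0,T];L^1)$ and
\begin{equation}\label{H-id}
\cH(f_t)+\int_s^t\cD(f_r)\dd r=\cH(f_s)\qquad\text{for all }0\le s\le t\le T .
\end{equation}
\item Theorem~\ref{thm:main} and part (1) hold for the spatially homogeneous Landau equation. In particular, every $\cH$-solution of the Landau--Coulomb equation on $\R^3$ satisfies \eqref{H-id}.
\end{enumerate}
\end{corollary}

Part (1) turns the entropy inequality of \cite{DH25b} for power-law kernels into an equality. To our knowledge, \eqref{H-id} was not known for arbitrary $\cH$-solutions in the Coulomb case.

The proof rests on one estimate. If $M_\eps$ is a suitable Gaussian mollifier, then
\begin{equation}\label{intro:key}
\int\kappa ff_*\big|\tn\big(M_\eps*\log(M_\eps*f)\big)\big|^2\dd\eta\le C\,\cD(f),
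\end{equation}
with $C$ independent of $\eps$ and $f$. Test functions of this type are used in \cite{CDDW24}. We take the commutation property from \cite{DH26} and the handling of slowly varying weights from \cite{Erb,EH25}. The new difficulty is the region $|z|\le\eps$, where $|z|^\gamma$ is not comparable with its average, and we treat it in two ways.
\begin{itemize}
\item The cross-product gradient is tangent to the spheres $|z|=\text{const}$ and vanishes at $z=0$. We may therefore subtract from the Gaussian kernel its value at $z=0$, and gain a factor $|z|/\eps$. This suffices for $|\gamma|\le2$.
\item For $\gamma<-2$, we use a Hardy inequality controlled by the entropy dissipation, at a scale given by the local spread of the velocities. Its proof tests the dissipation against an auxiliary particle, in the spirit of Desvillettes \cite{Des15}. The main constant depends only on $d$ and $\gamma$.
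\end{itemize}

Section~\ref{sec:pre} proves these estimates in the velocity variables. Section~\ref{sec:vc} derives the chain rule and the main results. Section~\ref{sec:out} comments on the scope of the method.

\section{Preliminaries}\label{sec:pre}

We fix the assumptions and notation in Sections~\ref{sub:kernel}--\ref{sub:curves}. The Hardy inequality is proved in Section~\ref{sub:hardy}, and the smoothing estimate in Section~\ref{sub:smooth}.

\subsection{Kernel assumptions}\label{sub:kernel}

\begin{assumption}\label{ass:kernel}
The kernel $A$ is given by \eqref{range}. The kernel $\kappa:\Omega\to(0,\infty)$ is continuous, even and bounded, and there are $C\ge1$ and $k\ge0$ such that
\begin{equation}\label{kappa}
\kappa(x+y)\le Ce^{k|y|}\kappa(x)\qquad\text{for all }x,y .
\end{equation}
If $\inf\kappa>0$, in particular on $\T^d$, we take $k=0$.
\end{assumption}

On $\R^d$ this includes $\kappa=\exp(-c\br x)$ and $\kappa=\br x^{-c}$ for $c\ge0$.

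\subsection{Notations}\label{sub:notation}

We write $\br v=(1+|v|^2)^{1/2}$, $[z]=\min(|z|,1)$ and $\nabla_0=\nabla_v-\nabla_{v_*}$. The centred Gaussian density on $\R^d$ with covariance $\eps^2\operatorname{Id}$ is $G_\eps$, and $G=G_1$. On $\T^d$, spatial moments are omitted, and functions are regarded as periodic when they are convolved.

A positive weight $\varpi$ is called \emph{tempered} if $\varpi(Y+Z)\le Ce^{c|Z|}\varpi(Y)$. Examples are $\br z^p$, $e^{k|x|}$ and $\kappa(x-x_*)$. Let $M$ be a centred Gaussian kernel with variances at most one, acting in some or all of the variables. Then
\begin{equation}\label{temp}
M*\varpi^{\pm1}\le C'\varpi^{\pm1},\qquad \varpi\,|M*u|^2\le C'\,M*(\varpi|u|^2),
\end{equation}
where $C'$ depends only on $C,c,d$. The second bound follows from the first by the Cauchy--Schwarz inequality.

For $a,b\in\R^d$ let $a\wedge b=(a_ib_j-a_jb_i)_{i<j}$, so that $|z\wedge b|=|z||\Pi b|$. As in \cite{GS25,DH26}, we use the operator
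\[
B=z\wedge\nabla_0 .
\]
Each component $B_{ij}$ is a vector field $V\mapsto LV$ on $\R^{2d}\ni V=(v,v_*)$, with $L$ antisymmetric. It is divergence free and annihilates functions of $|z|$ and $v+v_*$. With $\bG=G\otimes G$, we have
\begin{equation}\label{comm}
B_Y\bG(Y-V)=-B_V\bG(Y-V),
\end{equation}
because both sides have the components $(LY\cdot V)\,\bG(Y-V)$. Hence $B$ commutes with convolution by $\bG$. This is the commutation property of \cite{DH26}.

\subsection{Assumptions on curves}\label{sub:curves}

Let $f$ be a probability density on $\Do$ and $F=ff_*$. We say that $\cD(f)<+\infty$ if
\[
\sqrt A\,\Pi\nabla_0F=FS\quad\text{in distributions on }\{z\ne0\}
\]
for some $S\in L^2(\kappa F\dd\eta)$. We then write $\tn\log f=S$. This gives a meaning to the expression $\frac12\int\kappa A|\Pi\nabla_0F|^2/F$ for $\cD(f)$ used in \cite{DH25a}. In this case
\begin{equation}\label{def:g}
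BF=Fg,\qquad g:=A^{-1/2}z\wedge\tn\log f,\qquad 2\cD(f)=\int\kappa|z|^\gamma F|g|^2\dd\eta .
\end{equation}

\begin{definition}[$\cH$-solution]\label{def:H}
A weakly continuous curve of probability densities satisfying \eqref{mom} is an $\cH$-solution of \eqref{FL} if $\cH(f_0)<+\infty$, $\int_0^T\cD(f_t)\dd t<+\infty$, and
\[
\frac{\dd}{\dd t}\int\varphi f_t=\int f_t\,v\cdot\nabla_x\varphi-\frac12\int\kappa ff_*\tn\varphi\cdot\tn\log f\dd\eta
\]
in distributions on $(0,T)$ for all $\varphi\in C_c^\infty(\Do)$, with integrable integrands.
\end{definition}

This is the notion of \cite{Vil98,DH25a} for solutions of unit mass. We do not require a uniform entropy bound, since Corollary~\ref{cor:main} provides one.

\begin{assumption}\label{ass:curve}
The curve $(f_t)_{t\in[0,T]}$ of probability densities is weakly continuous and satisfies \eqref{mom}. If $\gamma>0$ and $\inf\kappa=0$, it also satisfies \eqref{mom-hard}.
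\end{assumption}

\subsection{Entropy dissipation and a Hardy inequality}\label{sub:hardy}

The two colliding particles sit at different positions, so we work with two different velocity distributions. Let $f_1,f_2$ be nonzero, nonnegative functions on $\R^d$ with finite mass and energy, and put $F=f_1(v)f_2(v_*)$. We call the pair $(f_1,f_2)$ \emph{admissible} if $BF=Fg$ in distributions on $\{z\ne0\}$ and
\[
D=D(f_1,f_2):=\int_{\R^{2d}}|z|^\gamma F|g|^2\dd v\dd v_*<+\infty .
\]
This notion is symmetric in $f_1$ and $f_2$.

\begin{lemma}\label{lem:avg}
Let $f$ be a probability density on $\Do$ with finite energy and $\cD(f)<+\infty$. Let $\omega_1,\omega_2$ be bounded positive functions on $\Omega$ with $\omega_1(x)\omega_2(x_*)\le C\kappa(x-x_*)$. Then the functions $f_i=\int\omega_if\dd x$ form an admissible pair. With $g$ as in \eqref{def:g},
\[
D(f_1,f_2)\le\int\omega_1(x)\omega_2(x_*)|z|^\gamma ff_*|g|^2\dd\eta .
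\]
\end{lemma}

\begin{proof}
The operator $B$ acts only on the velocities. Integrating \eqref{def:g} against $\omega_1(x)\omega_2(x_*)$ gives $B(f_1\otimes f_2)=\iint\omega_1\omega_2ff_*g\dd x\dd x_*$. The bound then follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $(f_1,f_2)$ be admissible. Let $\zeta\in C^1(\{z\ne0\})$, $\omega\in C^1(0,\infty)$ and $e\in C^1(\R^{2d};\R^d)$. Each of the identities
\begin{gather}
\int F\,B\zeta=-\int F\zeta g,\label{ibp1}\\
\int F\omega(|z|)\big(|z|^2\Pi:\nabla_0e-2(d-1)z\cdot e\big)=-\int F\omega(|z|)\,g\cdot(z\wedge e)\label{ibp2}
\end{gather}
holds whenever its two integrands are integrable.
\end{lemma}

\begin{proof}
A direct computation gives $\sum_{i<j}B_{ij}(z\wedge e)_{ij}=|z|^2\Pi:\nabla_0e-2(d-1)z\cdot e$. So both identities hold for test functions with compact support in $\{z\ne0\}$. In general, multiply by cut-off functions that depend only on $|z|$ and $|v+v_*|$. They commute with $B$, and can be removed by dominated convergence.
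\end{proof}

For $\gamma<-2$ and $w\in\R^d$, we define the local mass and spread of $f_i$ around $w$ by
\begin{gather*}
m_i(w)=\int\br u^\gamma f_i(w+u)\dd u,\qquad
\sigma_i(w)^2=\frac1{m_i(w)}\int|u|^2\br u^\gamma f_i(w+u)\dd u,
\end{gather*}
and we set $r_i(w)=\min(\sigma_i(w),1)$. We also put
\[
D_w=\int_{\{|v-w|\le2\}}\br z^\gamma F|g|^2\dd v\dd v_*\le D .
\]

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $-\min(d+1,4)<\gamma<-2$, and let $(f_1,f_2)$ be admissible. There is $C=C(d,\gamma)$ such that, for every $w$,
\begin{gather}
\int_{|v-w|\le r_2(w)}f_1|v-w|^{\gamma+2}\dd v\le Cr_2(w)^{\gamma+2}\int_{|v-w|\le2}f_1\dd v+\frac{CD_w}{m_2(w)\sigma_2(w)^2},\label{hardy1}\\
\int_{\R^d}f_1|v-w|^{\gamma+2}\dd v\le Cr_2(w)^{\gamma+2}\|f_1\|_{L^1}+\frac{CD_w}{m_2(w)\sigma_2(w)^2}.\label{hardy2}
\end{gather}
Moreover,
\begin{equation}\label{hardy3}
\int_{\R^d}\frac{f_2(w)}{m_2(w)}D_w\dd w\le CD .
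\end{equation}
\end{lemma}

\begin{proof}
By translation, take $w=0$, and write $m,\sigma,r$ for $m_2(0),\sigma_2(0),r_2(0)$. Let $0\le\chi(v)\le1$ be smooth, equal to $1$ for $|v|\le r$, supported in $|v|\le2r$, with $|\nabla\chi|\le C/r$. For $\lambda>0$ set
\[
p(v)=(|v|^2+\lambda^2)^{\frac{\gamma+2}2},\qquad W=\br{v_*}^\gamma,\qquad e=W\chi^2p\,v .
\]
Since $\gamma+2<0$, we have
\[
\Pi:\nabla_v(pv)=p\Big(d-1+(\gamma+2)\frac{|\Pi v|^2}{|v|^2+\lambda^2}\Big)\ge(d+1+\gamma)\,p .
\]
For $|v|\le2r$ we have
\[
|z||\nabla W|\le CW,\qquad W\le C\br z^\gamma,\qquad p|v|^2\le(2r)^{\gamma+4}.
\]
The quantity $X=\int FW\chi^2p|z|^2$ is finite, and \eqref{ibp2} applies with $\omega=1$. It gives
\begin{align*}
(d+1+\gamma)X&\le C\int FW\chi p\,|v||z|\Big(1+\frac{|z|}r+|g|\Big)\\
&\le CX^{\frac12}\Big(r^{\gamma+4}\int_{\{|v|\le2r\}}FW\Big(1+\frac{|z|^2}{r^2}+|g|^2\Big)\Big)^{\frac12}.
\end{align*}
We use $|z|^2\le8r^2+2|v_*|^2$ on the right, together with $r\le\sigma$, and obtain
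\[
X\le Cr^{\gamma+4}\Big(\frac{m\sigma^2}{r^2}\int_{|v|\le2}f_1\dd v+D_0\Big).
\]
On the other hand, $|v_*|^2\le2|z|^2+2|v|^2$ implies
\[
m\sigma^2\int f_1\chi^2p\dd v=\int FW\chi^2p|v_*|^2\le2X+Cr^{\gamma+4}m\int_{|v|\le2}f_1\dd v .
\]
Divide by $m\sigma^2$, use $r\le\min(\sigma,1)$, and let $\lambda\to0$. This proves \eqref{hardy1}. Since $|v|^{\gamma+2}\le r^{\gamma+2}$ for $|v|\ge r$, we also get \eqref{hardy2}.

If $|w-v|\le2$, then $m_2(w)\ge\br4^\gamma\int_{|u-v|\le2}f_2(u)\dd u$. Hence $\int_{|w-v|\le2}f_2/m_2\dd w\le C$ for every $v$, and \eqref{hardy3} follows by Fubini's theorem.
\end{proof}

\subsection{Entropy dissipation and Gaussian smoothing}\label{sub:smooth}

Let $f\ge0$ be nonzero and integrable on $\R^d$. For $w,N\in\R^d$, consider the probability measure
\[
\pi_{w,N}(\dd u)=\frac{G(N-u)f(w+u)}{(G*f)(w+N)}\dd u .
\]
Then
\begin{equation}\label{score}
\nabla\log(G*f)(w+N)=\int(u-N)\,\pi_{w,N}(\dd u).
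\end{equation}
Taking $N=0$ and applying Jensen's inequality to $u\mapsto e^{|u|^2/2}$ gives
\begin{equation}\label{growth}
|\nabla\log(G*f)|^2\le2\log\frac{G(0)\|f\|_{L^1}}{G*f}.
\end{equation}
As $G*f\ge ce^{-|v|^2}$, both $\log(G*f)$ and its gradient grow at most polynomially. This justifies the convolutions below.

\begin{lemma}\label{lem:post}
Let $-4<\gamma<-2$. Let $\sigma,r$ be the functions associated with $f$ in Section~\ref{sub:hardy}, and let $\phi=G*\log(G*f)$. There is $C=C(d,\gamma)$ such that, for every $w$,
\begin{gather}
|\nabla\phi(w)|\le C\sigma(w),\label{post1}\\
\int e^{8|N|}G(N)\int[u]^2\,\pi_{w,N}(\dd u)\dd N\le Cr(w)^{-\gamma-2}.\label{post2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $w$ and write $\pi_N=\pi_{w,N}$. By \eqref{score},
\[
|\nabla\phi(w)|\le\int G(N)\int|u|\,\pi_N(\dd u)\dd N .
\]
Let $\mu$ be the probability measure proportional to $\br u^\gamma f(w+u)\dd u$. Its second moment is $\sigma^2$, so $\mu(|u|\le2\sigma)\ge\frac34$. We have
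\[
\pi_N=\frac{\ell\mu}{\int\ell\dd\mu},\qquad\ell(u)=\br u^{-\gamma}e^{-|u-N|^2/2}\le C\br N^4 .
\]
With $R=2\sigma+|N|$, the denominator is at least $\frac34e^{-R^2/2}$.

If $\sigma\le1$, it follows that
\[
\int|u|^2\,\pi_N(\dd u)\le C\sigma^2\br N^4e^{(2+|N|)^2/2}.
\]
Every power $\lambda\in(0,1)$ of the right-hand side is integrable against $e^{8|N|}G(N)$. The choice $\lambda=\frac12$ gives \eqref{post1}. Since $t\le t^\lambda$ for $t\in[0,1]$, the choice $\lambda=-\frac{\gamma+2}2$ gives \eqref{post2}.

If $\sigma>1$, then \eqref{post2} is trivial. Where $|u-N|\le2R$, we have $|u|\le3R$. Elsewhere $|u|\le\frac32|u-N|$, and so $|u|\ell(u)\le Ce^{-|u-N|^2/8}\le Ce^{-R^2/2}$. Thus $\int|u|\,\pi_N(\dd u)\le3R+C$, which gives \eqref{post1}.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $\gamma$ satisfy \eqref{range}, let $(f_1,f_2)$ be admissible, and let $\eps>0$. Set
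\[
\bar F=(G_\eps*f_1)\otimes(G_\eps*f_2),\qquad\phi_i=G_\eps*\log(G_\eps*f_i),\qquad\Psi=B\big(\phi_1(v)+\phi_2(v_*)\big).
\]
There is $C=C(d,\gamma)$ such that
\begin{gather}
\int(\eps^2+|z|^2)^{\frac\gamma2}\,\bar F\,|B\log\bar F|^2\le CD,\label{key1}\\
\int|z|^\gamma F|\Psi|^2\le CD.\label{key2}
\end{gather}
If $\gamma<-2$, we also have
\begin{equation}\label{key3}
\int|z|^{\gamma+2}F|\nabla\phi_2(v_*)|^2\le C(d,\gamma,\eps)\big(D+\|f_1\|_{L^1}\|\br v^2f_2\|_{L^1}\big).
\end{equation}
\end{proposition}

\begin{proof}
The operator $B$ is invariant under dilations. Replacing $f_i$ by $f_i(\eps\,\cdot)$ multiplies both sides of \eqref{key1} and \eqref{key2} by $\eps^{-2d-\gamma}$. We may therefore assume $\eps=1$. We write $h=B\log\bar F$, and $y=Y_1-Y_2$ for $Y=(Y_1,Y_2)\in\R^{2d}$.

\medskip\noindent\textbf{Step 1: proof of \eqref{key1}.}
For $V=(v,v_*)$ let $V^0=(\frac{v+v_*}2,\frac{v+v_*}2)$, so that $|V-V^0|=|z|/\sqrt2$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
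\[
\bK(Y,V)=\bG(Y-V)-\chi(|z|)\,\bG(Y-V^0).
\]
The ratio of the two Gaussians is $\exp\big(-(Y-V)\cdot(V-V^0)-|z|^2/4\big)$. Hence
\begin{equation}\label{K1}
|\bK(Y,V)|\le C[z]\,e^{2|Y-V|}\,\bG(Y-V).
\end{equation}
Since $\br y^{\pm\gamma}$ is tempered, it follows that
\begin{equation}\label{K2}
\int\frac{\bK(Y,V)^2}{\bG(Y-V)}\br y^{\pm\gamma}\dd Y\le C[z]^2\br z^{\pm\gamma}.
\end{equation}
The subtracted term in $\bK$ depends on $V$ only through $|z|$ and $v+v_*$, so $B_V$ annihilates it. By \eqref{comm} and \eqref{ibp1},
\begin{equation}\label{h-rep}
\bar F(Y)h(Y)=-\int F\,B_V\bK(Y,V)\dd V=\int\bK(Y,V)Fg\dd V .
\end{equation}
The use of \eqref{ibp1} is legitimate because $\bK^2|z|^{-\gamma}$ is bounded in $V$ when $\gamma\le2$. The Cauchy--Schwarz inequality gives
\[
\bar F|h|^2(Y)\le\int\frac{\bK(Y,V)^2}{\bG(Y-V)}F|g|^2\dd V .
\]
Multiply by $\br y^\gamma$ and integrate in $Y$. Then \eqref{key1} follows from \eqref{K2} and $[z]^2\br z^\gamma\le C|z|^\gamma$.

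\medskip\noindent\textbf{Step 2: proof of \eqref{key2} for $\gamma\ge-2$.}
We have $\Psi=B(\bG*\log\bar F)=\bG*h$. Moreover $\Psi(V^0)=0$, because $B$ vanishes at $z=0$. Therefore
\begin{equation}\label{Psi-rep}
\Psi(V)=\int\bK(Y,V)h(Y)\dd Y .
\end{equation}
Let $\Gamma_0=\bG*(\br y^\gamma|h|^2)$. By \eqref{K2} and \eqref{key1},
\[
|\Psi|^2\le C[z]^2\br z^{-\gamma}\,\Gamma_0,\qquad\int F\Gamma_0=\int\br y^\gamma\bar F|h|^2\le CD .
\]
The factor $|z|^\gamma[z]^2\br z^{-\gamma}$ is bounded if $\gamma\ge-2$, and it is bounded on $\{|z|\ge1\}$ for every $\gamma$. It remains to treat the region $|z|\le1$ when $\gamma<-2$.

\medskip\noindent\textbf{Step 3: the region $|z|\le1$ for $\gamma<-2$.}
Here \eqref{h-rep} also holds with $\bG(Y-V)$ in place of $\bK$, by the same argument. Thus $|h|^2\le\tau j$, where
\[
\tau=\frac{\bG*([z]^2F)}{\bar F},\qquad j=\frac{\bG*([z]^{-2}F|g|^2)}{\bar F}.
\]
Let $\Gamma=\bG*(\br y^\gamma j)$. By \eqref{temp} and $\gamma<-2$,
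\begin{equation}\label{Gamma}
\int F\Gamma=\int\br y^\gamma\bar Fj\le C\int\br z^\gamma[z]^{-2}F|g|^2\le CD .
\end{equation}
By the symmetry between $f_1$ and $f_2$, it is enough to consider points $V=(v,w)$ with
\[
|v-w|\le1\qquad\text{and}\qquad\sigma_1(v)\le\sigma_2(w).
\]
Write $z=v-w$ and $r=r_2(w)\ge r_1(v)$.

Let $V'=(v',w)$ with $|v'-w|\le2$. Then $\bG(Y-V)\le Ce^{3|Y-V|}\bG(Y-V')$ and $\br y^{-\gamma}\le Ce^{|Y-V|}$. From \eqref{Psi-rep}, the Cauchy--Schwarz inequality and \eqref{K1}, we get
\begin{align*}
|\Psi(V)|^2&\le\Gamma(V')\int\frac{\bK(Y,V)^2}{\bG(Y-V')}\br y^{-\gamma}\tau(Y)\dd Y\\
&\le C|z|^2\,\Gamma(V')\int e^{8|Y-V|}\bG(Y-V)\tau(Y)\dd Y .
\end{align*}
Let $\pi^1,\pi^2$ be the measures $\pi$ associated with $f_1,f_2$. For $Y=(v+N,w+N_*)$,
\begin{align*}
\tau(Y)&=\iint[z+u-u_*]^2\,\pi^1_{v,N}(\dd u)\,\pi^2_{w,N_*}(\dd u_*)\\
&\le3\Big(|z|^2+\int[u]^2\dd\pi^1_{v,N}+\int[u_*]^2\dd\pi^2_{w,N_*}\Big).
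\end{align*}
Hence \eqref{post2} yields
\begin{equation}\label{near}
|\Psi(V)|^2\le C|z|^2\big(|z|^2+r^{-\gamma-2}\big)\,\Gamma(v',w)\qquad\text{whenever }|v'-w|\le2 .
\end{equation}
Recall that $0<-\gamma-2<2$.

If $r\le|z|\le1$, we take $v'=v$ in \eqref{near} and find $|z|^\gamma|\Psi|^2\le C\Gamma$. This part of the integral is controlled by \eqref{Gamma}.

If $|z|<r$, we also use that $\Psi=z\wedge(\nabla\phi_1(v)-\nabla\phi_2(w))$. By \eqref{post1}, this gives $|\Psi|\le C|z|\sigma_2(w)$. Combining this with \eqref{near}, we have
\[
|\Psi(V)|^2\le C|z|^2\Theta(w),\qquad\Theta(w):=\min\Big\{\sigma_2(w)^2,\ r^{-\gamma-2}\inf_{|v'-w|\le2}\Gamma(v',w)\Big\}.
\]
We multiply \eqref{hardy1} by $\Theta(w)$. On its first term we use the second entry of the minimum, and on its second term the first entry. This gives
\[
\Theta(w)\int_{|v-w|\le r}f_1(v)|v-w|^{\gamma+2}\dd v\le C\int f_1(v')\Gamma(v',w)\dd v'+C\frac{D_w}{m_2(w)} .
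\]
By \eqref{Gamma} and \eqref{hardy3}, the integral of the right-hand side against $f_2(w)\dd w$ is at most $CD$. This completes the proof of \eqref{key2}.

\medskip\noindent\textbf{Step 4: proof of \eqref{key3}.}
We have $\sigma_2^2r_2^{\gamma+2}\le1+\sigma_2^2$. By \eqref{post1}, \eqref{hardy2} and \eqref{hardy3}, the left-hand side of \eqref{key3} is therefore at most
\[
C\|f_1\|_{L^1}\int f_2(1+\sigma_2^2)\dd w+CD .
\]
The functions $|u|^2$ and $\br u^\gamma$ are oppositely ordered. Chebyshev's integral inequality then gives $\sigma_2(w)^2\le\|f_2\|_{L^1}^{-1}\int|u|^2f_2(w+u)\dd u$. Hence $\int f_2\sigma_2^2\le2\int|v|^2f_2$, and \eqref{key3} follows.
\end{proof}

\section{Variational characterisation}\label{sec:vc}

Section~\ref{sub:tgre} contains integrability estimates for \eqref{TGRE}. The chain rule is proved in Section~\ref{sub:chain}, and the main results in Section~\ref{sub:proof}. Assumption~\ref{ass:kernel} is in force throughout. From now on $F=ff_*$.

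\subsection{Transport grazing rate equation}\label{sub:tgre}

\begin{definition}
We write $(f,U)\in\TGRE_T$ if $(f_t)_{t\in[0,T]}$ is a weakly continuous curve of probability densities, $U\in L^1([0,T]\times(\Do)^2;\R^d)$, and
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\int\varphi f_t=\int f_t\,v\cdot\nabla_x\varphi+\frac12\int\tn\varphi\cdot U_t\dd\eta
\end{equation}
in distributions on $(0,T)$ for all $\varphi\in C_c^\infty(\Do)$, with locally time-integrable terms.
\end{definition}

The action is $+\infty$ unless $U=0$ almost everywhere on $\{F=0\}$. In \cite{DH25a} the rate is allowed to be a measure. This makes no difference for Theorem~\ref{thm:main}, since a rate with a singular part has infinite action.

We first bound the collision frequency
\[
\nu_t(x,v)=\int\kappa(x-x_*)A(v-v_*)f_t(x_*,v_*)\dd x_*\dd v_* .
\]
The following lemma does not use \eqref{weak}.

\begin{lemma}\label{lem:nu}
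Let $f$ satisfy Assumption~\ref{ass:curve} and $\int_0^T\cD(f_t)\dd t<+\infty$. There are weights $\Lambda_t(v)$, tempered with constants independent of $t$, such that for almost every $t$
\[
\nu_t\le\Lambda_t\quad\text{if }\gamma\ge-2,\qquad\nu_t\le e^{k|x|}\Lambda_t\quad\text{if }\gamma<-2,
\]
and $\int_0^T\int\Lambda_tf_t\dd x\dd v\dd t<+\infty$.
\end{lemma}

\begin{proof}
\textbf{Case $-2\le\gamma\le0$.} Take $\Lambda_t=C\br v^2$.

\medskip\noindent\textbf{Case $\gamma<-2$.}
Let $f_1=\int\kappa(x)f_t\dd x$ and $f_2=\int e^{-k|x|}f_t\dd x$. By \eqref{kappa} and Lemma~\ref{lem:avg}, this pair is admissible with $D\le C\cD(f_t)$. Put
\[
\Sigma(t,w)=m_2(w)\sigma_2(w)^2=\int e^{-k|x|}|v-w|^2\br{v-w}^\gamma f_t\dd x\dd v .
\]
Since $m_2\le1$ and $\Sigma\le1$, we have $r_2^{\gamma+2}\le r_2^{-2}\le\Sigma^{-1}$. By \eqref{kappa} and \eqref{hardy2},
\[
\nu_t(x,w)\le Ce^{k|x|}\int f_1|v-w|^{\gamma+2}\dd v\le Ce^{k|x|}\,\frac{1+\cD(f_t)}{\Sigma(t,w)} .
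\]
By \eqref{mom}, there is $R\ge1$ such that every $f_t$ gives mass at least $\frac12$ to $\{|x|,|v|\le R\}$. Hence $\Sigma(t,w)\ge c|w|^{\gamma+2}$ for $|w|\ge2R$. On the compact set $[0,T]\times\{|w|\le2R\}$, the function $\Sigma$ is continuous by the weak continuity of $f$, and positive because each $f_t$ is a density. Thus $\Sigma\ge c\br w^{-2}$ everywhere, and we can take $\Lambda_t=C(1+\cD(f_t))\br v^2$.

\medskip\noindent\textbf{Case $\gamma>0$.}
Take $\Lambda_t=C(\br v^{2+\gamma}+\int\br v^{2+\gamma}f_t)$. We only have to show that \eqref{mom-hard} holds automatically when $\inf\kappa>0$. In that case let $\rho=\int f_t\dd x$. By Lemma~\ref{lem:avg}, the pair $(\rho,\rho)$ is admissible with $D\le C\cD(f_t)$; we write $B(\rho\rho_*)=\rho\rho_*g$. Define
\[
\omega_n(s)=s^\gamma(1+s^2/n^2)^{-\gamma/2},\qquad\Phi(s)=s^2\omega_n(s),\qquad E_n=\int\rho\,\Phi(|v|)\dd v<+\infty .
\]
The function $\Phi$ is increasing and $\Phi(2s)\le16\Phi(s)$, so $\Phi(s+s')\le16(\Phi(s)+\Phi(s'))$.

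Apply \eqref{ibp2} with $\omega=\omega_n$ and $e=v/\br v$, for which $|e|\le1$ and $\Pi:\nabla_0e\ge\br v^{-3}$. Using $\omega_n\le|z|^\gamma$ and the energy bound, we get
\[
\int\rho\rho_*\frac{\Phi(|z|)}{\br v^3}\le C\int\rho\rho_*\,\omega_n|z|(1+|g|)\le CE_n^{1/2}\big(1+\cD(f_t)\big)^{1/2}.
\]
We have $\Phi(|z|)\ge\frac1{16}\Phi(|v_*|)-\Phi(|v|)$ and $\Phi(|v|)\le\br v^4$. By Jensen's inequality, $\int\rho\br v^{-3}\ge(\int\rho\br v^2)^{-3/2}\ge c$. So the left-hand side is at least $cE_n-C$. Therefore $E_n\le C(1+\cD(f_t))$, and \eqref{mom-hard} follows as $n\to\infty$.
\end{proof}

Let $U_*$ denote $U$ with $(x,v)$ and $(x_*,v_*)$ exchanged, and set
\[
J=\frac12\int\sqrt A\,\Pi(U-U_*)\dd x_*\dd v_*,\qquad\bar J=\frac12\int\sqrt A\,(|U|+|U_*|)\dd x_*\dd v_*\ge|J| .
\]
Then $\frac12\int\tn\varphi\cdot U\dd\eta=\int J\cdot\nabla_v\varphi$ whenever $\bar J|\nabla_v\varphi|$ is integrable. For $u\ge0$, the Cauchy--Schwarz inequality gives
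\begin{equation}\label{Jbar}
\int\bar Ju\dd x\dd v\le\big(2\cA(f,U)\big)^{\frac12}\Big(\int f\nu u^2\dd x\dd v\Big)^{\frac12}.
\end{equation}

\subsection{Chain rule}\label{sub:chain}

\begin{theorem}[Chain rule]\label{thm:chain}
Let $(f,U)\in\TGRE_T$. Suppose that $f$ satisfies Assumption~\ref{ass:curve}, that $\cH(f_0)<+\infty$, and that
\[
\int_0^T\big(\cD(f_t)+\cA(f_t,U_t)\big)\dd t<+\infty .
\]
Then $t\mapsto\cH(f_t)$ is finite and absolutely continuous, and
\begin{equation}\label{chain}
\cH(f_t)-\cH(f_0)=\frac12\int_0^t\int\tn\log f_s\cdot U_s\dd\eta\dd s\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

We regularise the curve, prove an approximate version of \eqref{chain}, and then pass to the limit. As in \cite{EH25,DH25a}, the transport error is small because the mollification in $v$ is much finer than that in $x$.

\subsubsection{Regularisation}

For $\eps\in(0,1)$ let $M_\eps(x,v)=G_{\sqrt\eps}(x)G_\eps(v)$, and define
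\begin{gather*}
\hat f=G_{\sqrt\eps}*_xf,\qquad f^\eps=G_\eps*_v\hat f=M_\eps*f,\\
\phi^\eps=G_\eps*_v\log f^\eps,\qquad\varphi^\eps=G_{\sqrt\eps}*_x\phi^\eps=M_\eps*\log f^\eps .
\end{gather*}
The function $f^\eps$ is smooth, positive and bounded, with bounded derivatives in $(x,v)$. It is bounded below by a Gaussian. By \eqref{growth}, both $\log f^\eps$ and $\nabla_v\log f^\eps$ grow at most polynomially.

From $|\nabla f^\eps|^2/f^\eps\le(|\nabla M_\eps|^2/M_\eps)*f$, applied to $\nabla_x$ and $\nabla_v$ separately, we get
\begin{equation}\label{fisher}
\int\frac{|\nabla_xf^\eps|^2}{f^\eps}\le\frac d\eps,\qquad\int\frac{|\nabla_vf^\eps|^2}{f^\eps}\le\frac d{\eps^2},\qquad\int\Lambda_t\frac{|\nabla_vf^\eps|^2}{f^\eps}\le\frac C{\eps^2}\int\Lambda_tf .
\end{equation}
Next, $f^\eps\log^2f^\eps\le C_\eps(f^\eps)^{1-\delta}$ for $\delta=\frac1{d+2}$. By H\"older's inequality and \eqref{mom}, the integral of the right-hand side is bounded in time. The Cauchy--Schwarz inequality then gives
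\begin{equation}\label{vlog}
\sup_t\int\br vf_t^\eps\big(1+|\log f_t^\eps|\big)\dd x\dd v\le C_\eps .
\end{equation}

Finally, let $\cD(f)<+\infty$. Since $\kappa\ge ce^{-k|x|}$, Lemma~\ref{lem:avg} applies when $\omega_1,\omega_2$ are translates of $G_{\sqrt\eps}$. So every pair $(\hat f(x,\cdot),\hat f(x_*,\cdot))$ is admissible, and \eqref{temp} yields
\begin{equation}\label{Dhat}
\iint\kappa(x-x_*)\,D\big(\hat f(x,\cdot),\hat f(x_*,\cdot)\big)\dd x\dd x_*\le C\cD(f),
\end{equation}
with $C$ independent of $\eps$.

\subsubsection{Approximate chain rule}

\begin{proposition}\label{prop:approx}
Under the assumptions of Theorem~\ref{thm:chain}, for all $t\in[0,T]$,
\[
\Big|\cH(f_t^\eps)-\cH(f_0^\eps)-\frac12\int_0^t\int\tn\varphi^\eps_s\cdot U_s\dd\eta\dd s\Big|\le dT\sqrt\eps .
\]
\end{proposition}

\begin{proof}
By \eqref{Jbar} and Lemma~\ref{lem:nu}, $e^{-k|x|/2}\bar J$ is integrable on $[0,T]\times\Do$. By truncation, we may therefore test \eqref{weak} with translates of $M_\eps$. Using $M_\eps*(vf)=vf^\eps+\eps^2\nabla_vf^\eps$, we find that $f^\eps(x,v)$ is absolutely continuous in time, and
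\begin{equation}\label{eq:eps}
\d_tf^\eps+v\cdot\nabla_xf^\eps+\nabla_v\cdot\big(\eps^2\nabla_xf^\eps+M_\eps*J\big)=0 .
\end{equation}
Each term, as well as $M_\eps*J$ itself, is integrable over $[0,T]\times\{|x|\le2R\}\times\R^d$ for every $R$.

Let $0\le\chi_R(x)\le1$ be smooth, equal to $1$ for $|x|\le R$, supported in $|x|\le2R$, with $|\nabla\chi_R|\le C/R$. On the torus take $\chi_R=1$. For $\theta\in(0,1)$ let $b_\theta(a)=\int_0^a\log(s+\theta)\dd s$. Then
\[
a\log a-a\le b_\theta(a)\le a\log(1+a),
\]
so $|b_\theta(f^\eps)|\le C_\eps f^\eps(1+|\log f^\eps|)$. We multiply \eqref{eq:eps} by the bounded Lipschitz function $\chi_R\log(f^\eps+\theta)$ and integrate by parts:
\begin{align*}
\Big[\int\chi_Rb_\theta(f^\eps_s)\Big]_{s=0}^{s=t}
={}&\int_0^t\int v\cdot\nabla\chi_R\,b_\theta(f^\eps)+\eps^2\int_0^t\int\chi_R\frac{\nabla_vf^\eps\cdot\nabla_xf^\eps}{f^\eps+\theta}\\
&+\int_0^t\int J\cdot M_\eps*\Big(\chi_R\frac{\nabla_vf^\eps}{f^\eps+\theta}\Big).
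\end{align*}
The first term on the right is bounded by $C_\eps T/R$, by \eqref{vlog}. The second is bounded by $dT\sqrt\eps$, by \eqref{fisher}. As $\theta\to0$ and then $R\to\infty$, the left-hand side tends to $\cH(f^\eps_t)-\cH(f^\eps_0)$, by \eqref{vlog} and conservation of mass. It remains to treat the last term.

\medskip\noindent\textbf{Limit $\theta\to0$.}
The integrand is dominated by $\bar Ju_R$, where $u_R=M_\eps*(\chi_R|\nabla_v\log f^\eps|)$. By Lemma~\ref{lem:nu}, \eqref{temp} and \eqref{fisher},
\begin{equation}\label{uR}
\int f\nu u_R^2\le C\int e^{k|x|}\chi_R^2\,\Lambda_t\frac{|\nabla_vf^\eps|^2}{f^\eps}\le\frac{Ce^{2kR}}{\eps^2}\int\Lambda_tf .
\end{equation}
This is integrable in time, so $\bar Ju_R$ is integrable by \eqref{Jbar}. The last term therefore converges to $\int_0^t\int J\cdot G_{\sqrt\eps}*_x(\chi_R\nabla_v\phi^\eps)$.

\medskip\noindent\textbf{Limit $R\to\infty$.}
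The integrand is now dominated by $\bar Ju$, where $u=G_{\sqrt\eps}*_x|\nabla_v\phi^\eps|$. If $\gamma\ge-2$, then $\nu\le\Lambda_t$, and the computation \eqref{uR} without $\chi_R$ and $e^{k|x|}$ shows that $\int f\nu u^2$ is integrable in time.

If $\gamma<-2$, we apply \eqref{temp} in the variables $(x,x_*)$ with $\varpi=\kappa$. Then \eqref{key3} and \eqref{Dhat} give
\[
\int f\nu u^2=\int\kappa AFu_*^2\dd\eta\le C\int\kappa A\hat f\hat f_*|\nabla_{v_*}\phi^\eps_*|^2\dd\eta\le C_\eps\big(1+\cD(f)\big).
\]
In both cases $\bar Ju$ is integrable by \eqref{Jbar}. The limit is therefore
\[
\int_0^t\int J\cdot\nabla_v\varphi^\eps=\frac12\int_0^t\int\tn\varphi^\eps\cdot U\dd\eta\dd s .\qedhere
\]
\end{proof}

\subsubsection{Collision term}

The following statement concerns a single density, and contains \eqref{intro:key}.

\begin{proposition}\label{prop:conv}
Let $f$ be a probability density with finite second moments and $\cD(f)<+\infty$. Then
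\[
\int\kappa F|\tn\varphi^\eps|^2\dd\eta\le C(d,\gamma,\kappa)\,\cD(f),
\]
and $\tn\varphi^\eps\rightharpoonup\tn\log f$ weakly in $L^2(\kappa F\dd\eta)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
On vector fields orthogonal to $z$, the map $\xi\mapsto A^{-1/2}z\wedge\xi$ is an isometry from $L^2(\kappa F)$ into $L^2(\kappa|z|^\gamma F)$. It sends $\tn\log f$ to $g$, and $\tn\varphi^\eps$ to $\Psi^\eps:=B(\varphi^\eps+\varphi^\eps_*)$. We prove the corresponding statements for $\Psi^\eps$.

The field $\Psi^\eps$ is the convolution of $B(\phi^\eps+\phi^\eps_*)$ with $G_{\sqrt\eps}$ in $x$ and in $x_*$. We use \eqref{temp} with $\varpi=\kappa$, then \eqref{key2} for each $(x,x_*)$, and then \eqref{Dhat}:
\[
\int\kappa|z|^\gamma F|\Psi^\eps|^2\dd\eta\le C\int\kappa|z|^\gamma\hat f\hat f_*\big|B(\phi^\eps+\phi^\eps_*)\big|^2\dd\eta\le C\cD(f).
\]
This is the claimed bound. Now put
\[
F^\eps=f^\eps f^\eps_*,\qquad h^\eps=B\log F^\eps,\qquad a_\eps=\kappa\,(\eps^2+|z|^2)^{\gamma/2}.
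\]
By \eqref{key1} and \eqref{Dhat}, we also have
\begin{equation}\label{heps}
\int a_\eps F^\eps|h^\eps|^2\dd\eta\le C\cD(f).
\end{equation}

The weight $\kappa|z|^\gamma$ is continuous and positive on $\{z\ne0\}$. By density, it is therefore enough to show that $\int F\zeta\cdot\Psi^\eps\to\int F\zeta\cdot g$ for every smooth field $\zeta$ with compact support in $\{z\ne0\}$. Let $\bM=M_\eps\otimes M_\eps$. The commutation property gives $\Psi^\eps=\bM*h^\eps$, and so
\[
\int F\zeta\cdot\Psi^\eps\dd\eta=\int\zeta\cdot BF^\eps\dd\eta+\mathcal R_\eps,\qquad\mathcal R_\eps=\int\big(\bM*(F\zeta)-\zeta F^\eps\big)\cdot h^\eps\dd\eta .
\]
Since $F^\eps\to F$ in $L^1$, the first term converges to $\langle BF,\zeta\rangle=\int F\zeta\cdot g$. For the remainder, \eqref{heps} and the Cauchy--Schwarz inequality give
\[
|\mathcal R_\eps|^2\le C\cD(f)\iint\bM(N)F(Z)\,\frac{|\zeta(Z)-\zeta(Z+N)|^2}{a_\eps(Z+N)}\dd N\dd Z .
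\]
The integrand vanishes unless $Z$ or $Z+N$ lies in $\supp\zeta$. Let $\delta>0$ be smaller than the distance from $\supp\zeta$ to $\{z=0\}$. For $|N|\le\delta$, the quotient is at most $C|N|^2$. For $|N|>\delta$, it is at most $C\eps^{-2}e^{C|N|}$, because $a_\eps^{-1}\le C\eps^{-2}e^{k|x-x_*|}\br z^4$. The variances of $\bM$ are at most $\eps$, so the double integral is bounded by
\[
C\eps+C\eps^{-2}\int_{|N|>\delta}e^{C|N|}\bM(N)\dd N ,
\]
which tends to zero.
\end{proof}

\subsubsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
For almost every $s$, both $\cD(f_s)$ and $\cA(f_s,U_s)$ are finite, and then $U_s/(\kappa F_s)\in L^2(\kappa F_s)$. Proposition~\ref{prop:conv} gives
\[
\int\tn\varphi^\eps_s\cdot U_s\dd\eta\to\int\tn\log f_s\cdot U_s\dd\eta,\qquad\Big|\int\tn\varphi^\eps_s\cdot U_s\dd\eta\Big|\le C\sqrt{\cD(f_s)\cA(f_s,U_s)} .
\]
The majorant is integrable in time, so the time integrals converge too.

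By Jensen's inequality, $\cH(f^\eps_t)\le\cH(f_t)$. The entropy is weakly lower semicontinuous and bounded below on sets with bounded second moments. Hence $\cH(f_t^\eps)\to\cH(f_t)\in(-\infty,+\infty]$ for every $t$. Since $\cH(f_0)$ is finite, letting $\eps\to0$ in Proposition~\ref{prop:approx} shows that $\cH(f_t)$ is finite and that \eqref{chain} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{mom}, $\cH(f_0)$ is finite and $\cH(f_T)>-\infty$. If $\cD$ or $\cA$ is not integrable in time, then $\cJ_T=+\infty$, and the conditions stated for equality fail as well. Otherwise Theorem~\ref{thm:chain} gives
\[
\cJ_T(f,U)=\frac14\int_0^T\int\kappa F\,\Big|\tn\log f+\frac U{\kappa F}\Big|^2\dd\eta\dd t\ge0 .
\]
This vanishes if and only if $U=-\kappa F\tn\log f$ almost everywhere. For this $U$, equation \eqref{weak} is the weak formulation in Definition~\ref{def:H}. Its integrands are integrable by \eqref{Jbar} and Lemma~\ref{lem:nu}.
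\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The rate $U=-\kappa F\tn\log f$ satisfies $\cA(f,U)=\cD(f)$, and $(f,U)\in\TGRE_T$. So \eqref{H-id} follows from Theorem~\ref{thm:chain}. In particular the entropy is continuous in time. By Pinsker's inequality,
\[
\tfrac14\|f_s-f_t\|_{L^1}^2\le\cH(f_s)+\cH(f_t)-2\cH\big(\tfrac12(f_s+f_t)\big).
\]
As $s\to t$, the right-hand side has a nonpositive upper limit, by weak continuity and lower semicontinuity. Hence $f\in C([0,T];L^1)$.

(2) Regard a homogeneous pair $(f_t(v),U_t(v,v_*))$ as a pair on $\T^d\times\R^d$ that is independent of $x$ and $x_*$, and take $\kappa=1$. The functionals $\cH,\cD,\cA$ are unchanged, and we may assume that $\cD$ and $\cA$ are integrable in time. By Lemma~\ref{lem:nu} and \eqref{Jbar}, $\bar J$ is integrable. By Fubini's theorem, \eqref{weak} for $\varphi(x,v)$ is then the homogeneous weak formulation for $\int\varphi\dd x$. So the pair belongs to $\TGRE_T$, and the previous results apply.
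\end{proof}

\section{Further discussion and outlook}\label{sec:out}

\subsection{The range of potentials}

The condition $\gamma\le2$ matches the gain $[z]^2$ in \eqref{K2}. The condition $\gamma>-d-1$ gives the sign in Lemma~\ref{lem:hardy}, and $\gamma>-4$ is used there and in Lemma~\ref{lem:post}. We do not claim that these limits are optimal.

Step 3 of Proposition~\ref{prop:key} is needed only because $f_1$ and $f_2$ may differ. If $f_1=f_2$, then $\Psi$ is even in $z$, and the kernel in \eqref{Psi-rep} can be replaced by its even part in $z$. This is a second difference of size $|z|^2$, so Step 2 alone proves \eqref{key2} in the homogeneous case.

\subsection{Other questions}

Our results concern the variational characterisation and the entropy balance. We have not addressed uniqueness, nor existence for \eqref{FL} outside the range of \cite{DH25b}.

The estimates \eqref{key1} and \eqref{key2} involve only the velocities, and their constants do not depend on $f_1$ and $f_2$. They therefore apply at each position for the classical inhomogeneous Landau equation, where $\kappa$ is a Dirac mass. Our treatment of transport does not extend to that equation, because mollification in $x$ does not preserve the product $f(x,v)f(x,v_*)$. We leave the chain rule in that case open.

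\end{document}
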